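\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[mathscr]{eucal}

\allowdisplaybreaks[1]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\fr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Dwork hypersurfaces and the generalized Hodge conjecture]{Dwork hypersurfaces and a stable form of\\ the generalized Hodge conjecture}
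\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized Hodge conjecture for a very general Dwork hypersurface, of any degree, holds after tensoring with a fixed power of the middle cohomology of a Fermat Calabi--Yau hypersurface. This operation does not change the Hodge coniveau. The same is true for every monomial deformation of a Fermat hypersurface. Using the recent proof of the Hodge conjecture for CM abelian varieties, we also prove the generalized Hodge conjecture itself on all but a proportion $O_n(k^{-1/2})$ of the cohomology of a very general hypersurface
$$x_1^n + \dots + x_{n+k}^n - n\lambda\, x_1 \cdots x_n = 0.$$
The proofs lift the hypergeometric point count of Koblitz and McCarthy to an identity of motives.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

The generalized Hodge conjecture, as amended by Grothendieck \cite{Gro}, predicts that a rational sub-Hodge structure of $H^j(X)$ whose types $(p,q)$ all satisfy $p,q \geq c$ is supported on a subvariety of codimension $c$. Such a subvariety would give a geometric reason for the divisibility, by the $c$-th power of the size of the field, of the corresponding part of the number of points of $X$ over a finite field. The Dwork hypersurfaces
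\begin{equation}\label{for_Dwork}
x_1^n + \dots + x_n^n - n\lambda\, x_1 \cdots x_n = 0
\end{equation}
display a great deal of this divisibility. Building on work of Koblitz \cite{Ko}, McCarthy \cite{McC} expressed their number of $\mathbb{F}_p$-points, for odd $p \nmid n$, as a sum of hypergeometric terms multiplied by powers of $p$. When $p \equiv 1 \pmod n$ the terms correspond to the eigenspaces of a finite group of symmetries, whose Hodge numbers and monodromy are described by Katz \cite{Ka2}. The eigenspaces other than the invariant one have positive Hodge coniveau, a fact reflected in Wan's mirror congruence \cite{Wa}.

Less is known about the subvarieties. Candelas, de la Ossa and Rodriguez-Villegas \cite{COR} found curves that account for factors of the zeta function when $n=5$, and Goutet \cite{Go} factored the zeta function in prime degree through varieties of hypergeometric type. Those results concern point counts and make no assertion about supports. Results on the supports of the cohomology of hypersurfaces, such as those of Esnault, Levine and Viehweg \cite{ELV} and Voisin \cite{Vo}, treat the primitive cohomology as a whole, and for (\ref{for_Dwork}) that has coniveau zero. For Fermat hypersurfaces the conjecture follows from the Hodge conjecture for CM abelian varieties, by work of Shioda and Katsura \cite{SK}, Hazama \cite{Ha} and Abdulali \cite{Ab}. That case of the Hodge conjecture is proved in the recent preprint \cite{OA}. For very general $\lambda$, however, the Hodge structure of (\ref{for_Dwork}) is not of CM type.

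In this paper we obtain supports of exactly the predicted codimension, in every degree and for every $\lambda \neq 0$, once a fixed Fermat factor of coniveau zero has been added. This does not use \cite{OA}. With the help of \cite{OA} we then obtain the conjecture itself on almost all of the cohomology of the hypersurfaces formed by adding many $n$-th powers to (\ref{for_Dwork}). We do not know how to remove the Fermat factor, so we do not prove the conjecture for (\ref{for_Dwork}) alone.

The main idea is the following. A hypergeometric motive has one Euler integral for each way of pairing its two lists of parameters. In general none of these has small enough dimension to exhibit the predicted coniveau. However, for each embedding of the cyclotomic coefficient field there is a pairing which is optimal \emph{at that embedding}, and a Fermat factor can be used to make all the other embeddings irrelevant.

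\section{Statement of Results}\label{sec_Results}

All varieties are over $\C$. For $x \in \Q/\Z$ we write $\fr{x}$ for its representative in $[0,1)$.

\begin{defi}
Let $Y$ be smooth and projective. Then $N^cH^j(Y,\Q)$ is the space of classes that vanish on the complement of some closed algebraic subset of codimension at least $c$. The \emph{Hodge coniveau} of a non-zero sub-Hodge structure $V \subset H^j(Y,\Q)$ is the least $p$ with $V^{p,j-p} \neq 0$. We write $N^c_{\mathrm{Hdg}}H^j(Y,\Q)$ for the sum of all sub-Hodge structures of Hodge coniveau at least $c$.
\end{defi}

\noindent One always has $N^c \subset N^c_{\mathrm{Hdg}}$, and the generalized Hodge conjecture asserts equality.

We work with the monomial deformations studied in \cite{Ko}. Let $d, m \geq 3$. Let $h=(h_1,\dots,h_n,0,\dots,0) \in \Z^m$, where $h_1,\dots,h_n$ are positive, with sum $d$ and greatest common divisor $1$. Let $X_\lambda \subset \mathbb{P}^{m-1}$ be defined by
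\begin{equation}\label{for_f}
f := x_1^d + \dots + x_m^d - d\lambda\, x_1^{h_1} \cdots x_n^{h_n}=0.
\end{equation}
We assume throughout that $\lambda \neq 0$ and that $t := (\lambda^d \prod_{i \leq n} h_i^{h_i})^{-1} \neq 1$, so that $X_\lambda$ is smooth. The Dwork hypersurface is the case $m=n=d$.

The group $\Gamma := \{\zeta \in \mu_d^m : \prod \zeta_i^{h_i}=1\}$ acts on $X_\lambda$. Its characters that are trivial on scalars are the classes in
$$W := \Big\{w \in (\Z/d)^m : \sum w_i = 0\Big\}$$
for the relation $w \sim w+bh$, $b \in \Z/d$. Let $H_w \subset H^{m-2}_{\mathrm{prim}}(X_\lambda,\Qb)$ be the corresponding eigenspace. Let $V_w$ be the rational sub-Hodge structure with $V_w \otimes \Qb = \sum_\sigma H_{\sigma w}$, where $\sigma$ runs over $(\Z/d)^*$.

Call $v \in W$ \emph{admissible} if none of its coordinates is zero. Equivariant Hodge numbers are constant in smooth families, so they can be read off from the Fermat hypersurface $\lambda=0$. It follows that $s := \dim H_w$ is the number of admissible $v \sim w$. We only consider $w$ with $s \geq 1$. It also follows that, if we put
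\begin{equation}\label{def_p}
p_\sigma(w) := \min \bigg\{ \sum_{i=1}^m \fr{\frac{\sigma v_i}{d}} - 1 \;:\; v \sim w \text{ admissible} \bigg\},
\qquad c(w) := \min_{\sigma \in (\Z/d)^*} p_\sigma(w),
\end{equation}
then $V_w$ has Hodge coniveau $c(w)$.

Let $e := d \cdot \lcm(h_1,\dots,h_n)$, and let $F \subset \mathbb{P}^{e-1}$ be the Fermat hypersurface of degree $e$. Our main result is the following.

\begin{theorem}\label{thm_Main}
Let $r \geq (3d+m)e$. Then for every $\lambda$ and every $w$,
$$V_w \otimes H^{e-2}(F,\Q)^{\otimes r} \subset N^{c(w)} H^{m-2+r(e-2)}(X_\lambda \times F^r,\Q).$$
\end{theorem}

\noindent As $H^{e-2,0}(F) \neq 0$, the left-hand side has Hodge coniveau exactly $c(w)$. So the codimension is best possible. For very general $\lambda$, that is, outside a countable set, the theorem covers all sub-Hodge structures.

\begin{cor}\label{cor_General}
Let $\lambda$ be very general and let $r \geq (3d+m)e$. Then for every $c$,
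$$N^c_{\mathrm{Hdg}}H^{m-2}(X_\lambda,\Q) \otimes H^{e-2}(F,\Q)^{\otimes r} \subset N^{c} H^{m-2+r(e-2)}(X_\lambda \times F^r,\Q).$$
\end{cor}

\noindent For the Dwork family, $F$ is the fibre at $\lambda=0$ and we may take $r=4n^2$.

We now turn to results with no auxiliary factor. They concern the case $h_1=\dots=h_n=1$, so that $d=n$. Writing $m=n+k$, the hypersurface is
\begin{equation}\label{for_DworkFermat}
x_1^n + \dots + x_{n+k}^n - n\lambda\, x_1 \cdots x_n = 0.
\end{equation}
The next two statements are the only ones that depend on \cite{OA}.

\begin{theorem}\label{thm_Gap}
Let $X_\lambda$ be given by (\ref{for_DworkFermat}). Suppose that there is $\sigma \in (\Z/n)^*$ such that $p_\tau(w) \geq p_\sigma(w)+n$ for all $\tau \neq \sigma$ in $(\Z/n)^*$. Then $V_w \subset N^{c(w)}H^{m-2}(X_\lambda,\Q)$.
\end{theorem}

\begin{cor}\label{cor_Density}
Fix $n \geq 3$ and let $X_\lambda$ be given by (\ref{for_DworkFermat}), with $k \geq 1$ and $\lambda$ very general. Put $H=H^{m-2}(X_\lambda,\Q)$. Then $H = H' \oplus H''$ as Hodge structures, where
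$$H' \cap N^c_{\mathrm{Hdg}}H \subset N^cH \ \text{ for all } c, \qquad \frac{\dim H''}{\dim H} = O_n(k^{-1/2}).$$
\end{cor}

These results come from an identity in a ring in which one can calculate as with character sums. It is a variant of the Grothendieck rings with exponentials in \cite{CL}. An \emph{Artin sheaf} will mean an algebraically constructible sheaf of $\Qb$-vector spaces with finite monodromy on each stratum. For a unit $u$ and $\theta \in \Q/\Z$, we write $u^\theta$ for the associated rank one Kummer sheaf.

\begin{defi}\label{def_E}
Consider the abelian group generated by symbols $[U,\F,\phi]$, where $U$ is a quasi-projective variety, $\F$ is an Artin sheaf on $U$ and $\phi$ is a regular function on $U$, called the \emph{potential}. We impose additivity in $\F$, additivity for the decomposition of $U$ into a closed subset and its complement, and the relation
\begin{equation}\label{for_Push}
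[U',\F,\phi \circ \pi] = [U,\pi_*\F,\phi] \qquad \text{for $\pi : U' \to U$ finite}.
\end{equation}
This group is a ring under
$$[U,\F,\phi]\,[U',\F',\phi'] = [U \times U', \F \boxtimes \F', \phi+\phi'].$$
We divide by the ideal generated by
\begin{equation}\label{for_Orth}
[\A^1,\Qb,u] \qquad \text{and} \qquad [\Gm,u^\theta,0] \quad (\theta \neq 0),
\end{equation}
where $u$ is the coordinate, and we invert $\LL := [\A^1,\Qb,0]$. All identities below hold in the resulting ring. We write $\E$ for the subring generated by the symbols, so the whole ring is $\E[\LL^{-1}]$.
\end{defi}

Define the \emph{Gauss class} $G(\theta) := [\Gm,u^\theta,u]$. We will see that $G(0)=-1$ and that $G(\theta)G(-\theta)=\LL$ for $\theta \neq 0$. For lists $\alpha,\beta$ in $\Q/\Z$ of the same length $\ell$, define the \emph{hypergeometric class}
$$H(\alpha,\beta) := \bigg[ \Big\{(u,v) \in \Gm^{2\ell} : \prod u_i = t \prod v_i\Big\},\ \prod u_i^{\alpha_i} v_i^{-\beta_i},\ \sum (u_i - v_i) \bigg].$$

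Lift $w$ to $\Z^m$, and form the following two lists of length $d$ in $\Q/\Z$:
\begin{equation}\label{def_Lists}
\tilde\alpha : \left[ \tfrac{w_i+jd}{dh_i} \mid 1 \leq i \leq n,\ 0 \leq j < h_i \right], \qquad
\tilde\beta : \left[ -\tfrac{b}{d} \mid 0 \leq b < d \right].
\end{equation}
Since $s \geq 1$, we have $w_i \not\equiv 0 \pmod d$ for $i>n$. Hence $-b/d$ occurs in $\tilde\alpha$ exactly when $w+bh$ is not admissible. For each such $b$, delete one copy of $-b/d$ from both lists. This leaves lists $\alpha_w$ and $\beta_w$ of length $s$ with no common entry. For the Dwork hypersurface they are the negatives of the lists $B_w$ and $A_w$ of \cite{McC} at primes $p \equiv 1 \pmod n$. Finally, put
$$C_\ell := \prod_{j=1}^{\ell-1} G(j/\ell), \qquad C := C_d\, C_{h_1} \cdots C_{h_n}.$$

A \emph{Gauss monomial} of \emph{length} $\ell$ is a formal expression $\mu = \LL^a G(\theta_1) \cdots G(\theta_\ell)$, with $a \in \Z$ and with each $\theta_j$ a non-zero element of $\frac1e\Z/\Z$. Its \emph{slope} at $\sigma \in (\Z/e)^*$ is
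$$\slope_\sigma(\mu) := a + \sum_j \fr{\sigma\theta_j},$$
as in Stickelberger's theorem. For such $\sigma$ we write $p_\sigma$ for $p_{\sigma \bmod d}$.

\begin{theorem}\label{thm_Formula}
Let $\F_w$ be the $w$-eigensheaf of the direct image of $\Qb$ under $\A^m \to \A^m/\Gamma$, and let $E_w := [\A^m/\Gamma,\F_w,f]$. Then
\begin{equation}\label{for_Main}
E_w = \LL^{d-s}\, C^{-1} \prod_{i>n} G(w_i/d) \cdot H(\alpha_w,\beta_w).
\end{equation}
Moreover, for each $\sigma \in (\Z/e)^*$ we can write $E_w = \mu \cdot [U,\F,0]$, where $\mu$ is a Gauss monomial of length between $3$ and $3d+m$ such that
$$\slope_\sigma(\mu) = p_\sigma(w)+1, \qquad \slope_\tau(\mu) \geq p_\tau(w)+1-s \quad \text{for all } \tau \in (\Z/e)^*.$$
\end{theorem}

\section{An Example}\label{sec_Example}

We illustrate the method on the Dwork hypersurface with $n=7$, taking $w=(0,0,1,1,3,3,6)$. The admissible members of the class of $w$ are
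$$(2,2,3,3,5,5,1), \qquad (3,3,4,4,6,6,2), \qquad (5,5,6,6,1,1,4).$$
So $s=3$, and $V_w \subset H^5(X_\lambda,\Q)$ has types $(3,2)$ and $(2,3)$ only. Thus $c(w)=2$. By Lemmas \ref{lem_Support} and \ref{lem_nu} below, divisibility of $E_w$ by $\LL^3$ in $\E$ would give support in codimension $2$.

The lists are $\alpha_w : 0, \frac17, \frac37$ and $\beta_w : \frac27, \frac47, \frac57$. As $C=\LL^3$, formula (\ref{for_Main}) reads $E_w = \LL\, H(\alpha_w,\beta_w)$. Any ordering of the lists gives an Euler integral, which shows that $H(\alpha_w,\beta_w)$ is divisible by $\prod G(\alpha_i-\beta_i)$. The slopes of this product at $\sigma$ and $-\sigma$ add up to $3$, so no ordering has slope $2$ at every $\sigma$. But the orderings $\frac27,\frac57,\frac47$ and $\frac57,\frac47,\frac27$ of $\beta_w$ give the factors
$$G(\tfrac37)\,G(\tfrac57)\,G(\tfrac67) \qquad \text{and} \qquad G(\tfrac17)\,G(\tfrac27)\,G(\tfrac47).$$
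The first has slope $2$ at $\sigma=1,2,4$, and the second has slope $2$ at $\sigma=3,5,6$.

Take $\sigma=1$. By Lemma \ref{lem_Gauss}, $G(\frac j7)\,G(\frac17)^{7-j}$ is divisible by $\LL$ for $1 \leq j \leq 6$. In particular $G(\frac17)^7 = \LL T$, where $T$ represents the eigenline $(1,\dots,1)$ in the cohomology of the Fermat septic $F$. As $4+2+1=7$, we get
$$G(\tfrac37)\,G(\tfrac57)\,G(\tfrac67) \cdot \LL T \in \LL^3\E, \qquad \text{and so} \qquad E_w T \in \LL^3 \E.$$
The five Galois conjugates of this eigenline are treated in the same way, each with the appropriate ordering. Every other eigenline of $F$ is itself divisible by $\LL$. Hence here $V_w \otimes H^5(F,\Q)^{\otimes 2}$ is already supported in codimension $2$.

\section{Preliminaries}\label{sec_Prelim}

The category of numerical motives over $\C$ with coefficients in $\Qb$ is semisimple \cite{Ja}. Its Grothendieck ring $K$ is therefore free on the simple objects. Let $K^+$ be the span of the simple summands of the motives $\mathfrak{h}(Y)$ of smooth projective varieties $Y$. We also write $\LL \in K^+$ for the class of the Lefschetz motive. For the use of numerical motives to study divisibility by $\LL$, compare \cite{Kah}.

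\begin{lemma}\label{lem_Support}
\textup{(i)} If $x \in K$ and $(\LL-1)x \in \LL^cK^+$, then $x \in \LL^cK^+$.

\textup{(ii)} Let $Y$ be smooth and projective. Let $\pi$ be an algebraic correspondence that acts on $H^*(Y,\Qb)$ as an idempotent with image in $H^j(Y,\Qb)$. If the class of the motive $(Y,\pi)$ lies in $\LL^cK^+$, then the image of $\pi$ lies in $N^cH^j(Y,\Q) \otimes \Qb$.
\end{lemma}

\begin{proof}
For (i), write $x = \LL^a x - (1+\LL+\dots+\LL^{a-1})(\LL-1)x$ with $a$ large.

For (ii), semisimplicity shows that $(Y,\pi)$ is a numerical summand of $\mathfrak{h}(Z) \otimes \LL^c$ for some smooth projective $Z$, possibly disconnected. So there are correspondences $a$ from $Y$ to $Z$ and $b$ from $Z$ to $Y$ such that $\delta := \pi b a \pi - \pi$ is numerically trivial. Here $\pi b$ is represented by a cycle of dimension $\dim Y - c$ on $Z \times Y$. The correspondence $\delta$ acts as zero outside degree $j$, so the Lefschetz trace formula shows that all its powers have trace zero on $H^j(Y,\Qb)$. Hence $\delta$ acts nilpotently, and $\pi b$ maps onto the image of $\pi$. The image of $\pi b$ is supported on the projection of the cycle to $Y$, which has codimension at least $c$.
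\end{proof}

We use the equivariant motivic Euler characteristic of del Ba\~no Rollin and Navarro Aznar \cite{BN}; see also \cite[\S1]{DL1}. It attaches a class in $K^+$ to a variety with an action of a finite group and a representation of that group. It is additive, multiplicative, and compatible with quotients and with induction. For a smooth projective variety it is the class of the corresponding summand of the motive.

On each stratum of a suitable stratification, an Artin sheaf is given by a finite \'etale Galois cover and a representation of its group. We therefore obtain classes $\chi(U,\F) \in K^+$ that are additive in $U$ and $\F$, multiplicative, and unchanged by finite direct images. We have $\chi(\A^1,\Qb)=\LL$. We also have $\chi(\Gm,u^\theta)=0$ for $\theta \neq 0$, because roots of unity act trivially on $\mathfrak{h}(\mathbb{P}^1)$ and fix $0$ and $\infty$. Define
$$\nu[U,\F,\phi] := \LL\, \chi(\phi^{-1}(0),\F) - \chi(U,\F).$$

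Let $M_w \in K^+$ be the class of the summand of $\mathfrak{h}(X_\lambda)$ with cohomology $H_w$. It is cut out by the idempotent of $w$ and the usual projector onto the primitive cohomology of a hypersurface. Similarly, let $\theta_1,\dots,\theta_\ell$ be non-zero elements of $\frac1e\Z/\Z$ with sum zero, where $\ell \geq 3$. Then $F_\theta \in K^+$ will denote the class of the eigenline $(e\theta_1,\dots,e\theta_\ell)$ of the Fermat hypersurface of degree $e$ in $\mathbb{P}^{\ell-1}$.

\begin{lemma}\label{lem_nu}
The map $\nu$ extends to an additive map $\E[\LL^{-1}] \to K$. It satisfies $\nu(\LL^c\E) \subset \LL^cK^+$ and $\nu(x \cdot [U,\F,0]) = \nu(x)\chi(U,\F)$. Furthermore,
$$\nu(E_w) = \LL(\LL-1)M_w, \qquad \nu\big(G(\theta_1) \cdots G(\theta_\ell)\big) = \LL(\LL-1)F_\theta.$$
\end{lemma}

\begin{proof}
The map $\nu$ respects additivity and (\ref{for_Push}), and the rule for multiplying by $[U,\F,0]$ is clear. That rule shows that $\nu$ commutes with $\LL$ and kills the multiples of $[\Gm,u^\theta,0]$ for $\theta \neq 0$. It also kills the multiples of $[\A^1,\Qb,u]$, since the zero set of $\phi+u$ in $U \times \A^1$ is isomorphic to $U$. This proves the first two assertions.

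Let $\epsilon=1$ if $w \sim 0$, and $\epsilon=0$ otherwise. Taking the direct image on $\A^m/\mu_d^m$ gives $\chi(\A^m/\Gamma,\F_w) = \epsilon\LL^m$. Now stratify the punctured cone $f=0$ according to the first non-zero coordinate $x_i$. Modulo the scalars $\mu_d$, each stratum is the product of a stratum of $X_\lambda$ with a copy of $\Gm$, whose coordinate $x_i^d$ is $\Gamma$-invariant. The whole cone therefore has class
$$\epsilon + (\LL-1)\big(M_w + \epsilon(1+\LL+\dots+\LL^{m-2})\big) = (\LL-1)M_w + \epsilon\LL^{m-1}.$$
This gives $\nu(E_w)$. The same calculation for the Fermat polynomial and the group $\mu_e^\ell$ gives the last formula.
\end{proof}

The next three statements are needed only for Theorem \ref{thm_Gap} and Corollary \ref{cor_Density}.

\begin{theorem}[\cite{OA}]\label{thm_CM}
Every rational Hodge class on a complex abelian variety with complex multiplication is a rational linear combination of classes of algebraic cycles.
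\end{theorem}

\begin{theorem}[Abdulali \cite{Ab}]\label{thm_Abdulali}
Every effective polarizable rational Hodge structure of CM type is isomorphic to a sub-Hodge structure of the cohomology of a complex abelian variety with complex multiplication.
\end{theorem}

\begin{lemma}\label{lem_Fermat}
If $\sum_j \fr{\tau\theta_j} - 1 \geq c$ for all $\tau \in (\Z/e)^*$, then $F_\theta \in \LL^cK^+$.
\end{lemma}

\begin{proof}
The Galois conjugates of the eigenline span a rational Hodge structure $V$ of CM type, and the twist $V(c)$ is effective. By Theorem \ref{thm_Abdulali}, $V(c)$ is a direct summand of the cohomology of a CM abelian variety $A$. By \cite{SK}, the motive of a Fermat hypersurface is a summand of a sum of twists of motives of CM abelian varieties. Hence, by Theorem \ref{thm_CM}, the inclusion of $V(c)$ and the projection onto it are algebraic. So the motive of $V$ is a summand of $\mathfrak{h}(A) \otimes \LL^c$ modulo homological equivalence, and the lemma follows.
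\end{proof}

We now derive the rules for calculating in $\E$. Motivic Gauss and Jacobi sums appear in other forms in \cite{An, DL2, OY}, and the multiplication formula is treated geometrically in \cite{Te, OY}. We give proofs because we need the rules over an arbitrary base. Note that $G(0)=-1$ by (\ref{for_Orth}), and that multiplying a unit by a constant does not change its Kummer sheaves.

\begin{lemma}\label{lem_Gauss}
Let $a$ be a regular function on $U$, with zero set $U_0$. Then
\begin{equation}\label{for_Scale}
[U \times \Gm, \F \boxtimes u^\theta, \phi+au] =
\begin{cases}
G(\theta)\,[U \setminus U_0, \F \otimes a^{-\theta},\phi] & \text{if } \theta \neq 0,\\[3pt]
\LL\,[U_0,\F,\phi] - [U,\F,\phi] & \text{if } \theta = 0.
\end{cases}
\end{equation}
If $\theta \neq 0$, then $G(\theta)G(-\theta)=\LL$. More generally, if $\theta_1,\dots,\theta_\ell$ are non-zero with sum zero, where $\ell \geq 2$, then $\prod G(\theta_j)$ is $\LL$ times a symbol with potential $0$.
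\end{lemma}

\begin{proof}
Over $U \setminus U_0$, take $au$ as the coordinate on $\Gm$. Over $U_0$, the symbol is the product of $[U_0,\F,\phi]$ with $[\Gm,u^\theta,0]$, which is $0$ for $\theta \neq 0$ and $\LL-1$ for $\theta=0$. This proves (\ref{for_Scale}).

Next, the substitution $u'=uz$ gives
$$G(\theta)G(\theta') = [\Gm^2,\ z^{\theta'}u^{\theta+\theta'},\ (1+z)u].$$
Apply (\ref{for_Scale}) with $a=1+z$. If $\theta'=-\theta \neq 0$, the result is $\LL$. If $\theta+\theta' \neq 0$, it is $G(\theta+\theta')$ times a symbol with potential $0$. The last assertion follows by induction on $\ell$.
\end{proof}

\begin{lemma}\label{lem_Mult}
Let $b$ be a unit on $U$ and let $\ell \geq 1$. Then
\begin{equation}\label{for_Mult}
\bigg[ \{u_0 \cdots u_{\ell-1} = b\},\ \F \otimes \prod_j u_j^{j/\ell},\ \phi + \sum_j u_j \bigg]
= C_\ell\, \big[ \{u^\ell = \ell^\ell b\},\ \F,\ \phi+u \big],
\end{equation}
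where the two varieties lie in $U \times \Gm^\ell$ and $U \times \Gm$. In particular, for all $\theta \in \Q/\Z$,
\begin{equation}\label{for_HD}
\prod_{j=0}^{\ell-1} G(\theta+j/\ell) = C_\ell\, G(\ell\theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $U' \subset U \times \A^\ell$ be given by $(y_1 \cdots y_\ell)^\ell = b$, and give it the potential $\phi+\sum y_j^\ell$. The group $\Delta = \mu_\ell^\ell \rtimes S_\ell$ acts on $U'$ and preserves the potential. We compute the symbol of $U'/S_\ell$, with the sheaf pulled back from $\F$, in two ways.

Let $\varepsilon_1,\dots,\varepsilon_\ell$ be the elementary symmetric functions of the $y_j$. By Newton's identities,
$$\sum y_j^\ell = (-1)^{\ell-1}\ell\,\varepsilon_\ell + q(\varepsilon_1,\dots,\varepsilon_{\ell-1})$$
for some polynomial $q$. Put $u=(-1)^{\ell-1}\ell\,\varepsilon_\ell$. Then the symbol is the right-hand side of (\ref{for_Mult}), with $C_\ell$ replaced by $C_\ell' := [\A^{\ell-1},\Qb,q]$.

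On the other hand, we may take the direct image on $U'/\Delta$. We have
$$\Ind_{S_\ell}^{\Delta} 1 = \bigoplus_v \Ind_{\Delta_v}^{\Delta} \rho_v.$$
Here $v$ runs over $(\Z/\ell)^\ell$ up to permutation, and $\Delta_v = \mu_\ell^\ell \rtimes \mathrm{Stab}(v)$. The character $\rho_v$ equals $v$ on $\mu_\ell^\ell$ and is trivial on $\mathrm{Stab}(v)$. By (\ref{for_Push}), our symbol is the sum over $v$ of the symbols of $U'/\Delta_v$, with $\F$ twisted by the $\rho_v$-eigensheaf. The term $v=(0,1,\dots,\ell-1)$ is the left-hand side of (\ref{for_Mult}).

In any other $v$ some value occurs exactly $i \geq 2$ times, say in the first $i$ places. Let $\Delta'$ be generated by $S_i$ and the elements of $\mu_\ell^i$ with product $1$. It is normal in $\Delta_v$, and $\rho_v$ is trivial on it. Its invariants in $\C[y_1,\dots,y_i]$ are freely generated by $y_1 \cdots y_i$ and the first $i-1$ elementary symmetric functions of $y_1^\ell,\dots,y_i^\ell$. One of these generators is $z = y_1^\ell+\dots+y_i^\ell$. It is fixed by $\Delta_v$ and does not occur in the equation of $U'/\Delta'$, and the potential is $z$ plus a function of the other coordinates. So the term is a multiple of $[\A^1,\Qb,z]$, and it vanishes.

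This proves (\ref{for_Mult}) with $C_\ell'$ in place of $C_\ell$. Taking $U=\Gm$ with coordinate $b$, $\F=b^\theta$ and $\phi=0$ gives (\ref{for_HD}) with the same constant. The case $\theta=0$ then shows that $C_\ell'=C_\ell$.
\end{proof}

Our last lemma is a form of the cycle lemma of Dvoretzky and Motzkin \cite{DM}. The function $\Phi$ in it is essentially the zigzag function that computes hypergeometric Hodge numbers \cite{CG, Fe}.

\begin{lemma}\label{lem_Cycle}
Let $\alpha,\beta$ be lists of length $s \geq 1$ in $\Q/\Z$ with no common entry, and put $\Phi(x) := \sum_i \big(\fr{\alpha_i-x} + \fr{x-\beta_i}\big)$. For every ordering of the lists and every $x$,
\begin{equation}\label{for_Cycle}
\Phi(x) - s \leq \sum_i \fr{\alpha_i-\beta_i} \leq \Phi(x).
\end{equation}
For some ordering, $\sum_i \fr{\alpha_i-\beta_i} = \min_{x \in \beta} \Phi(x)$.
\end{lemma}

\begin{proof}
The inequalities hold because $\fr{y}+\fr{z}-\fr{y+z}$ is $0$ or $1$.

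The function $\Phi$ is constant between consecutive entries of the two lists. As $x$ increases, it rises by $1$ at each $\alpha_i$ and falls by $1$ at each $\beta_i$, counted with multiplicity. Among the points that lie in neither list, choose $x_0$ where $\Phi$ is least. Represent all entries in the interval $(x_0,x_0+1)$, and put each list in increasing order. Since $\Phi$ does not fall below $\Phi(x_0)$ between entries, we have $\alpha_i<\beta_i$ for every $i$. Hence
$$\fr{\alpha_i-x_0}+\fr{x_0-\beta_i} = 1+\alpha_i-\beta_i = \fr{\alpha_i-\beta_i},$$
and so $\sum \fr{\alpha_i-\beta_i} = \Phi(x_0)$. The largest entry of the two lists is $\beta_s$, and $\Phi$ is constant on $[\beta_s,x_0+1]$. So $\Phi(x_0)=\Phi(\beta_s)$, and by (\ref{for_Cycle}) this is the minimum of $\Phi$ on $\beta$.
\end{proof}

\section{Proofs}\label{sec_Proofs}

\begin{proof}[Proof of Theorem \ref{thm_Formula}]
The proof of (\ref{for_Main}) follows the outline of the point counts in \cite{Ko, McC}. A variable $x_i$ with $i>n$ contributes the factor $G(w_i/d)$ to $E_w$. So in proving (\ref{for_Main}) we may drop these variables and take $m=n$. The condition $\sum w_i=0$ plays no part in this step. For lists $\alpha,\beta$ of equal length and $x \in \Q/\Z$, put
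$$P(\alpha,\beta;x) := \prod_i G(\alpha_i-x)\,G(x-\beta_i).$$

We first consider the part of $\A^n/\Gamma$ where no coordinate vanishes. It has coordinates $u_i=x_i^d$ and $u_0=-d\lambda\prod x_i^{h_i}$, subject to
$$u_0^d = (-d\lambda)^d \prod u_i^{h_i}.$$
The sheaf is $\prod u_i^{w_i/d}$ and the potential is $u_0+\dots+u_n$. In terms of $b_0=(u_0/d)^d$ and $b_i=(u_i/h_i)^{h_i}$, the equation becomes $b_1 \cdots b_n = (-1)^d\,t\,b_0$ and the sheaf becomes $\prod b_i^{w_i/(dh_i)}$. Apply (\ref{for_Mult}) to each of $u_0,\dots,u_n$ in turn, and change the signs of the $d$ variables that replace $u_0$. We find that $C$ times the contribution of this part is $H(\tilde\alpha,\tilde\beta)$.

Where some coordinate vanishes, $f$ agrees with $\sum x_i^d$. Taking the direct image on $\A^n/\mu_d^n$, we see that this part contributes
$$\sum_{v=w+bh} \bigg( \prod_i \big(G(v_i/d)+\epsilon(v_i)\big) - \prod_i G(v_i/d) \bigg),$$
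where $b$ runs over $\Z/d$, $\epsilon(0)=1$, and $\epsilon$ vanishes elsewhere. The summand is zero if $v$ is admissible. Otherwise it is $-\prod G(v_i/d)$, because $G(0)=-1$. By (\ref{for_HD}),
$$P(\tilde\alpha,\tilde\beta;-b/d) = -C \prod_i G(v_i/d).$$
For a list $\beta$ without repetitions, define
$$H^+(\alpha,\beta) := H(\alpha,\beta) + \sum_{x} P(\alpha,\beta;x),$$
where $x$ runs over the entries of $\beta$ that also occur in $\alpha$. We have shown that
\begin{equation}\label{for_Hplus}
C\,E_w = H^+(\tilde\alpha,\tilde\beta).
\end{equation}

We now cancel the common entries. Suppose that $x$ does not occur in $\beta$, and let $\alpha',\beta'$ be obtained by appending $x$ to both $\alpha$ and $\beta$. Let $u,v$ be the two new variables in $H(\alpha',\beta')$, and put $z=u/v$. The new factor of the sheaf is $z^x$, and the new term of the potential is $(z-1)v$. The equation expresses $z$ as $t\prod v_i/\prod u_i$ in terms of the old variables. Applying the second case of (\ref{for_Scale}) to $v$ gives
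$$H(\alpha',\beta') = \LL\, H(\alpha,\beta) - P(\alpha,\beta;x).$$
We also have $P(\alpha',\beta';x) = P(\alpha,\beta;x)$, and $P(\alpha',\beta';y) = \LL\, P(\alpha,\beta;y)$ for $y \neq x$. Therefore $H^+(\alpha',\beta') = \LL\, H^+(\alpha,\beta)$. Using this $d-s$ times in (\ref{for_Hplus}) gives $C\,E_w = \LL^{d-s}H(\alpha_w,\beta_w)$. As $C_\ell^2=\LL^{\ell-1}$, the class $C$ is invertible, and (\ref{for_Main}) follows.

We return to general $m$ and prove the second assertion. Choose any ordering $\alpha_1,\dots,\alpha_s$ of $\alpha_w$ and $\beta_1,\dots,\beta_s$ of $\beta_w$. Substitute $u_i=z_iv_i$ in $H(\alpha_w,\beta_w)$. Since $\alpha_i \neq \beta_i$, we can apply the first case of (\ref{for_Scale}) to each $v_i$. This yields the Euler integral
$$H(\alpha_w,\beta_w) = \prod_{i=1}^s G(\alpha_i-\beta_i) \cdot \bigg[ \Big\{\prod z_i = t,\ z_i \neq 1\Big\},\ \prod z_i^{\alpha_i}(z_i-1)^{\beta_i-\alpha_i},\ 0 \bigg].$$
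Thus $E_w = \mu \cdot [U,\F,0]$, where
$$\mu = \mu_0 \prod_{i=1}^s G(\alpha_i-\beta_i), \qquad \mu_0 = \LL^{d-s}\,C^{-1} \prod_{i>n} G(w_i/d).$$
We regard these as Gauss monomials by writing $C_\ell^{-1} = \LL^{1-\ell}C_\ell$. The length of $\mu$ is $(d-1)+(d-n)+(m-n)+s$, which lies between $3$ and $3d+m$.

For $\tau \in (\Z/e)^*$, let $\Phi_\tau$ be the function of Lemma \ref{lem_Cycle} for the lists $\tau\alpha_w$ and $\tau\beta_w$. Let $x=-b/d$ be an entry of $\beta_w$, so that $v=w+bh$ is admissible. We evaluate the sum
$$\sum_{y \in \tilde\alpha} \fr{\tau(y-x)} + \sum_{y \in \tilde\beta} \fr{\tau(x-y)}$$
in two ways. Each cancelled pair contributes $1$, so the sum is $d-s+\Phi_\tau(\tau x)$. By the identity
$$\sum_{j=0}^{\ell-1} \fr{y+j/\ell} = \fr{\ell y}+\frac{\ell-1}{2},$$
the sum is also $\slope_\tau(C) + \sum_{i \leq n} \fr{\tau v_i/d}$. Hence
$$\slope_\tau(\mu_0) + \Phi_\tau(\tau x) = \sum_{i=1}^m \fr{\frac{\tau v_i}{d}}.$$
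By (\ref{def_p}), the minimum of this over $x \in \beta_w$ is $p_\tau(w)+1$. So (\ref{for_Cycle}) gives $\slope_\tau(\mu) \geq p_\tau(w)+1-s$ for every ordering and every $\tau$. If we take the ordering that Lemma \ref{lem_Cycle} provides for $\sigma\alpha_w$ and $\sigma\beta_w$, then $\slope_\sigma(\mu)=p_\sigma(w)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Main}]
Put $R=3d+m$. For $\sigma \in (\Z/e)^*$, let $\eta \in \frac1e\Z/\Z$ satisfy $\sigma\eta=1/e$, and let $T_\sigma := F_{(\eta,\dots,\eta)}$, with $e$ entries. This is the class of an eigenline in $H^{e-2}(F,\Qb)$. We first show that
\begin{equation}\label{for_Local}
M_w\, T_\sigma^R \in \LL^{p_\sigma(w)}K^+.
\end{equation}

By Lemma \ref{lem_Gauss}, we have $G(\eta)^e=\LL T$, where $T=[U_1,\F_1,0]$ for some $U_1$ and $\F_1$. Applying $\nu$ gives
\begin{equation}\label{for_T}
(\LL-1)\,\chi(U_1,\F_1) = (\LL-1)\,T_\sigma.
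\end{equation}
Let $\mu = \LL^a G(\theta_1) \cdots G(\theta_\ell)$ be the monomial that Theorem \ref{thm_Formula} provides for $\sigma$. Write $\theta_i=j_i\eta$ with $1 \leq j_i \leq e-1$. Then $a+\sum j_i/e = p_\sigma(w)+1$, so
$$\kappa := \frac1e \sum_{i=1}^\ell (e-j_i) = \ell+a-p_\sigma(w)-1$$
is an integer, and $0 \leq \kappa \leq \ell \leq R$. By Lemma \ref{lem_Gauss}, each product $G(\theta_i)\,G(\eta)^{e-j_i}$ lies in $\LL\E$. Multiplying these together gives $\mu\,(\LL T)^\kappa \in \LL^{a+\ell}\E$. Therefore
$$E_w T^R \in \LL^{p_\sigma(w)+1}\E.$$
Applying Lemma \ref{lem_nu} and (\ref{for_T}), we get $(\LL-1)M_wT_\sigma^R \in \LL^{p_\sigma(w)}K^+$. Now (\ref{for_Local}) follows from Lemma \ref{lem_Support}(i).

We next consider the rest of $H^{e-2}(F,\Qb)$. Let $\theta=(\theta_1,\dots,\theta_e)$ index a primitive eigenline. If some non-empty proper subset of the $\theta_j$ has sum zero, then so does its complement. In that case $\prod G(\theta_j) \in \LL^2\E$ by Lemma \ref{lem_Gauss}, and $F_\theta \in \LL K^+$ by Lemmas \ref{lem_nu} and \ref{lem_Support}(i).

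Suppose instead that there is no such subset. Then the partial sums
$$0,\ \theta_1,\ \theta_1+\theta_2,\ \dots,\ \theta_1+\dots+\theta_{e-1}$$
are distinct, so they exhaust $\frac1e\Z/\Z$. This remains true after exchanging $\theta_1$ and $\theta_2$, which can alter only one of the sums. So $\theta_1=\theta_2$. By symmetry all the $\theta_j$ are equal, and they have order $e$. Thus $F_\theta$ is one of the $T_\sigma$. Finally, if $e$ is even there is also a non-primitive line, whose class $\LL^{(e-2)/2}$ lies in $\LL K^+$.

The space $H_w \otimes H^{e-2}(F,\Qb)^{\otimes r}$ is a direct sum of tensor products of $H_w$ with $r$ of these lines. Each summand is the image of an algebraic idempotent on $X_\lambda \times F^r$. We have sorted the lines into at most $e$ kinds: one for each $\sigma \in (\Z/e)^*$, and one consisting of lines with class in $\LL K^+$. As $r \geq Re$, every summand contains at least $R$ lines of the same kind.

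If this kind is the one attached to some $\sigma$, then the class of the summand lies in $\LL^{c(w)}K^+$ by (\ref{for_Local}). Otherwise it lies in $\LL^RK^+$, and $R \geq c(w)$. In both cases the summand is supported in codimension $c(w)$, by Lemma \ref{lem_Support}(ii). The same argument applies to each conjugate $H_{\tau w}$, since $c(\tau w)=c(w)$, and this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_General}]
The non-primitive cohomology of $X_\lambda$ is algebraic. So by Theorem \ref{thm_Main} it is enough to show that, for very general $\lambda$,
\begin{equation}\label{for_VeryGeneral}
N^c_{\mathrm{Hdg}} \cap H^{m-2}_{\mathrm{prim}}(X_\lambda,\Q) = \sum_{c(w) \geq c} V_w.
\end{equation}
As $\gcd(h_1,\dots,h_n)=1$, the map $\mu_d^m \to \mu_d$, $\zeta \mapsto \prod \zeta_i^{h_i}$, has a splitting. This descends the family, with its $\Gamma$-action, to the line with coordinate $z=\lambda^d$, away from $z=0$. Outside the countably many proper Hodge loci, the left-hand side of (\ref{for_VeryGeneral}) is stable under the monodromy of the descended family. It is also stable under $\Gamma$. So it suffices to show that each $H_w$ is irreducible over the $z$-line. For the Dwork family this is in \cite{Ka2}, and we give the standard argument in general.

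By \cite{Gri}, the primitive de Rham cohomology is spanned by the classes
$$\omega_v = (-1)^\ell(\ell-1)!\ \mathrm{Res}\, \frac{x_1^{v_1-1} \cdots x_m^{v_m-1}\,\Omega}{f^\ell}, \qquad v_i \geq 1, \quad \sum v_i = \ell d,$$
where $\Omega$ is the usual homogeneous volume form. Let $\nabla$ be the Gauss--Manin derivative with respect to $\lambda$. Put $D=\lambda\nabla$, and let $\mathbf{e}_i$ be the standard basis vectors. Differentiation and integration by parts give
$$\nabla\omega_v = -d\,\omega_{v+h}, \qquad (h_iD+v_i)\,\omega_v = -d\,\omega_{v+d\mathbf{e}_i}.$$
Computing $\omega_{v+dh}$ from each of these, we see that $\omega_v$ is killed by
$$D(D-1)\cdots(D-d+1) - \lambda^d \prod_{i=1}^n \prod_{j=0}^{h_i-1} (h_iD+v_i+jd).$$

Up to a Kummer twist, the descended eigenspace is the differential module over $\C(z)$ spanned by the $\lambda^b\omega_v$ with $v \equiv w+bh \pmod d$. Each of these generators is killed by a hypergeometric operator in $z$ whose exponents modulo $\Z$ are $\tilde\beta$ at $0$ and $\tilde\alpha$ at $\infty$. Such an operator has one irreducible composition factor of rank $s$, and one Kummer factor for each cancelled pair of parameters \cite[Chapter 3]{Ka1}. The Kummer factors have solutions $z^{b/d}$ with $w+bh$ not admissible.

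On the other hand, the $\omega_v$ with $1 \leq v_i \leq d-1$ form a basis of the primitive cohomology near $\lambda=0$, where the family is smooth. So the exponents of our module at $z=0$ are the $b/d$ with $w+bh$ admissible, and none of the Kummer factors can occur in it. As the module has rank $s$, it is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Gap}]
Here $e=n$, $s \leq n$ and $c(w)=p_\sigma(w)$. Write $E_w=\mu \cdot [U,\F,0]$ as in Theorem \ref{thm_Formula}, for this $\sigma$, with $\mu=\LL^aG(\theta_1)\cdots G(\theta_\ell)$. Then $\slope_\sigma(\mu)=c(w)+1$, and for $\tau \neq \sigma$ we have
$$\slope_\tau(\mu) \geq p_\tau(w)+1-n \geq c(w)+1.$$
Since $\slope_\sigma(\mu)$ is an integer, the $\theta_j$ have sum zero. Lemma \ref{lem_Fermat} now gives $F_\theta \in \LL^{c(w)-a}K^+$. Applying $\nu$ to the factorization of $E_w$, we find
$$(\LL-1)M_w = \LL^a(\LL-1)\,F_\theta\,\chi(U,\F) \in \LL^{c(w)}K^+.$$
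The result follows from Lemma \ref{lem_Support}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Density}]
The hypothesis of Theorem \ref{thm_Gap} depends only on $V_w$, because $p_\sigma(\tau w)=p_{\sigma\tau}(w)$. Let $H''$ be the sum of the $V_w$ for which it fails. Let $H'$ be the sum of the other $V_w$ and the non-primitive cohomology. By (\ref{for_VeryGeneral}) and Theorem \ref{thm_Gap}, we have $H' \cap N^c_{\mathrm{Hdg}}H \subset N^cH$ for all $c$.

The dimension of $H''$ is the number of admissible $v \in W$ for which the hypothesis fails. For such a $v$ there are $\sigma \neq \tau$ with $|p_\sigma(v)-p_\tau(v)|<n$. Equivalent vectors differ only in their first $n$ coordinates, so
\begin{equation}\label{for_Bad}
\bigg| \sum_{i=1}^m \Big( \fr{\frac{\sigma v_i}{n}} - \fr{\frac{\tau v_i}{n}} \Big) \bigg| < 3n.
\end{equation}

Choose $v_1,\dots,v_m$ independently and uniformly among the non-zero residues modulo $n$. For fixed $\sigma \neq \tau$, the summands in (\ref{for_Bad}) are independent, identically distributed and bounded. They have mean zero and are non-zero when $v_i=1$, so their variance is positive. By the Berry--Esseen theorem, (\ref{for_Bad}) has probability $O_n(m^{-1/2})$. Summing over the pairs $\sigma \neq \tau$ gives $\dim H'' = O_n\big(m^{-1/2}(n-1)^m\big)$. The primitive cohomology has dimension
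$$\frac{(n-1)^m+(-1)^m(n-1)}{n},$$
and the corollary follows.
\end{proof}

\end{document}
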